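\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\EP}{E'_{\cP}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cost}{\operatorname{cost}}

\title{Short Proofs for the Additive Approximation\\ of Edge-Deletion Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cP$ be a graph property that is inherited by subgraphs, and let $\EP(G)$ be the least number of edges whose deletion from an $n$-vertex graph $G$ leaves a graph in $\cP$. Alon, Shapira and Sudakov proved two theorems on the additive approximation of this number.
\begin{itemize}
\item An error of $\epsilon n^2$ can always be achieved deterministically in linear time.
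\item An error of $n^{2-\delta}$ can be achieved in polynomial time, for some $\delta>0$, if some bipartite graph fails $\cP$. Otherwise, unless $\cP$ holds for all graphs, achieving it is $NP$-hard for every $\delta>0$.
\end{itemize}
We give short proofs of both theorems, allowing infinitely many forbidden subgraphs. The algorithm rests on a statement that does not mention $\cP$: every graph is almost homomorphic to a bounded graph that has positive density in it. The hardness proof joins a coloring instance to a heavy clique and blows up the result. It needs no regularity lemma, minimum-degree theorem or pseudo-random graph.
\end{abstract}

\section{Introduction}

\subsection{Definitions and background}

This paper concerns the number of edges one has to delete from a graph to give it a prescribed property. A property $\cP$ is \emph{monotone} if every subgraph of a graph in $\cP$ is again in $\cP$. Subgraphs are never required to be induced, and a graph is \emph{$H$-free} if it has no subgraph isomorphic to $H$. Thus, if $\cP$ is monotone and $H\notin\cP$, all graphs in $\cP$ are $H$-free.

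\begin{definition}[$\EP(G)$]
For a monotone property $\cP$ and a graph $G$, let $\EP(G)$ be the minimum of $e(G)-e(G')$ over all spanning subgraphs $G'$ of $G$ that belong to $\cP$.
\end{definition}

We assume throughout that $\cP$ contains all edgeless graphs. Otherwise it contains no large graph, and $\EP(G)$ is undefined for large $G$. Adding edges never helps to reach a monotone property, so $\EP(G)$ is also the edit distance from $G$ to $\cP$.

Yannakakis \cite{Y} asked for a hardness result that covers a broad class of edge-deletion problems. Alon, Shapira and Sudakov \cite{ASS} gave one, together with a complementary approximation algorithm. Our purpose is to give simpler proofs of these two results, which are the main theorems of \cite{ASS}.

\subsection{The approximation algorithm}

\begin{theo}[\cite{ASS}]\label{alg}
Fix $\epsilon>0$ and a monotone property $\cP$. There is a deterministic algorithm that takes an $n$-vertex graph $G$ and returns, in time $O(n^2)$, a number $Z$ with
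\[
\EP(G)\le Z\le \EP(G)+\epsilon n^2 .
\]
If $G$ is given by adjacency lists, time $O(n+e(G))$ suffices.
\end{theo}

The original proof applies the strong regularity lemma of \cite{AFKS} to $G$, and then Szemer\'edi's lemma to a subgraph of $G$. The parameters of both are tuned to the sizes of the forbidden subgraphs of $\cP$. We use only weak regularity, and our parameters do not depend on $\cP$. The property determines just two things: a list of small target graphs, and the value of $n$ from which the analysis applies. In particular, for large $n$ the running time is $f(\epsilon)n^2$ with the same $f$ for all monotone properties.

\subsection{The limits of approximation}

\begin{theo}[\cite{ASS}]\label{hard}
Let $\cP$ be a monotone property that fails for at least one graph.
\begin{enumerate}
\item If $\cP$ fails for a bipartite graph, then for some $\delta>0$ a polynomial time algorithm approximates $\EP(G)$ with additive error at most $n^{2-\delta}$.
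\item If $\cP$ holds for every bipartite graph, then for each fixed $\delta>0$ approximating $\EP(G)$ with additive error at most $n^{2-\delta}$ is $NP$-hard.
\end{enumerate}
\end{theo}

The substance is in the second item. Its proof in \cite{ASS} first shows that, in a graph of very large minimum degree, the largest $H$-free subgraph has about as many edges as the largest $(\chi(H)-1)$-colorable one. This uses the regularity lemma and the Andr\'asfai--Erd\H{o}s--S\'os theorem. A hard instance is then planted in a dense pseudo-random graph. We replace both steps by an elementary weighted gadget (Lemma \ref{gadget}) and an averaging argument.

\subsection{Related work}

\subsubsection{Other hardness proofs}

For finitely many forbidden subgraphs, Gishboliner, Levanzov and Shapira reproved the hardness theorem and extended it to hypergraphs \cite{GLS1} and to maximizing the number of cliques \cite{GLS2}. Gishboliner and Honest \cite{GH} showed that the exact problem for $H$-freeness is hard whenever $H$ contains a cycle.

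The closest work to our reduction is that of Chen, He, Li, Ma and Xie \cite{CHLMX}, whose results on generalized Tur\'an problems allow infinite families. They take a blow-up and analyze it through a random transversal. We do the same in Section \ref{sec:hard}, and claim no novelty for that step. Their reduction starts from instances in which the largest $K_{r+1}$-free and $r$-colorable subgraphs have equal size. The hardness of those instances is imported from the minimum-degree theorem and the pseudo-random construction of \cite{ASS}. Lemma \ref{gadget} produces weighted instances of this kind directly.

Joining the input to large independent sets is a device of Alon and Shikhelman \cite{ASh}, who used it to pass from triangles to larger cliques. We use it to make each vertex choose a color. The gap between bipartite and triangle-free subgraphs was also studied by Nakajima and \v{Z}ivn\'y \cite{NZ}, for multiplicative approximation.

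\subsubsection{Other ways to estimate the distance}

Hoppen, Kohayakawa, Lang, Lefmann and Stagni \cite{HKLLS} showed that a large graph in a monotone property is close to one whose membership is witnessed by a bounded partition. Their proof uses weak regularity together with the removal lemma for infinite families of Alon and Shapira \cite{AS}. Lemma \ref{reduce} is a statement of the same kind. We prove it without a removal lemma, and with a number of parts independent of the property. Fox and Zhao \cite{FZ} studied such approximate homomorphisms for a single forbidden graph. Another route, which gives no explicit bounds, is through graph limits \cite{LS05,BCLSV}.

\subsubsection{Regularity}

Comparing a coarse partition with a much finer one, and choosing a representative in each coarse part, goes back to Alon, Fischer, Krivelevich and Szegedy \cite{AFKS}. Obtaining such a pair by iterating the lemma of Frieze and Kannan \cite{FK} is also known; see Lov\'asz and Szegedy \cite{LS07}. Our Lemma \ref{key} can be viewed as a finite version of the graph limit argument, in the spirit of \cite{LS05}, that approximates the support of a graphon by boxes. Optimizing over a weak regular partition, as in Section \ref{sec:alg}, is the method of \cite{FK}.

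\subsection{Organization}

Section \ref{sec:tools} collects three standard lemmas, with proofs. Sections \ref{sec:over1}--\ref{sec:alg} prove Theorem \ref{alg}. Sections \ref{sec:over2} and \ref{sec:hard} prove Theorem \ref{hard}; of the earlier material they need only Lemma \ref{blow}. Section \ref{sec:end} contains some remarks.

Two results are used without proof: a quadratic time algorithm for weak regular partitions (Theorem \ref{fkalg}), and the $NP$-hardness of MAX-CUT and graph coloring. No result of \cite{ASS} is used.

\section{Homomorphism Densities and Weak Regularity}\label{sec:tools}

Graphs are finite and have no loops. We write $H\to R$ if there is a \emph{homomorphism} from $H$ to $R$, that is, a map $V(H)\to V(R)$ sending edges to edges. Let $t(R,G)$ be the probability that a uniformly random map $V(R)\to V(G)$ is a homomorphism. The first lemma is a form of a classical result of Erd\H{o}s \cite{E}; see also \cite{ES}.

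\begin{lemma}\label{blow}
Suppose $H\to R$, where $H$ has $h$ vertices and $R$ has $k$ vertices. Then every $H$-free graph $G$ on $n$ vertices satisfies $t(R,G)\le 2n^{-1/h^k}$.
\end{lemma}

\begin{proof}
Form $R'$ from $R$ by replacing a vertex $v$ with $h$ non-adjacent copies of it. For a random map $x:V(R)\setminus\{v\}\to V(G)$, let $p(x)$ be the fraction of images of $v$ that complete $x$ to a homomorphism of $R$. By convexity,
\[
t(R',G)=\Ex\,p(x)^h\ge(\Ex\,p(x))^h=t(R,G)^h .
\]
Doing this at each of the $k$ original vertices gives a graph that contains $H$. Hence $t(H,G)\ge t(R,G)^{h^k}$. No homomorphism from $H$ to $G$ is injective, so $t(H,G)\le\binom h2/n\le 2^h/n$. The lemma follows by taking roots.
\end{proof}

Now fix a graph $G$ on a set $V$ of $n$ vertices, and let $A:V\times V\to\{0,1\}$ be its adjacency matrix. For $f,g:V\times V\to\mathbb{R}$ put
\[
\langle f,g\rangle=\frac1{n^2}\sum_{u,v\in V}f(u,v)g(u,v),\qquad
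\|f\|_2^2=\langle f,f\rangle,\qquad
\|f\|_\square=\max_{S,T\subseteq V}|\langle f,\one_{S\times T}\rangle| .
\]
For a partition $\cQ=\{V_1,\dots,V_k\}$ of $V$, let $f_\cQ$ be obtained by averaging $f$ over each block $V_i\times V_j$, including those with $i=j$. This is an orthogonal projection. Hence $\langle f,g_\cQ\rangle=\langle f_\cQ,g\rangle$, and whenever $\cQ'$ refines $\cQ$,
\begin{equation}\label{pyth}
\|A_{\cQ'}-A_\cQ\|_2^2=\|A_{\cQ'}\|_2^2-\|A_\cQ\|_2^2 .
\end{equation}
We call $\|A_\cQ\|_2^2\in[0,1]$ the \emph{energy} of $\cQ$.

\begin{lemma}[Weak regularity \cite{FK}]\label{fk}
For every $\delta>0$, every partition with $k$ parts has a refinement $\cQ$ with at most $4^{1/\delta^2}k$ parts such that $\|A-A_\cQ\|_\square\le\delta$.
\end{lemma}

\begin{proof}
If the current partition $\cQ$ fails because of sets $S,T$, split each part according to $S$ and $T$ to get $\cQ'$. Then
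\[
\delta<|\langle A-A_\cQ,\one_{S\times T}\rangle|=|\langle A_{\cQ'}-A_\cQ,\one_{S\times T}\rangle|\le\|A_{\cQ'}-A_\cQ\|_2 .
\]
By (\ref{pyth}) the energy grows by more than $\delta^2$, so this happens at most $1/\delta^2$ times.
\end{proof}

For a symmetric $f:V\times V\to[0,1]$, let $t(R,f)$ be the average of $\prod_{ij\in E(R)}f(x_i,x_j)$ over all $x\in V^{V(R)}$. Thus $t(R,A)=t(R,G)$.

\begin{lemma}[Counting; see \cite{BCLSV}]\label{count}
For symmetric $f,g:V\times V\to[0,1]$ we have
\[
|t(R,f)-t(R,g)|\le e(R)\,\|f-g\|_\square .
\]
\end{lemma}

\begin{proof}
Change $f$ to $g$ on one edge $ij$ at a time. With all variables except $x_i,x_j$ fixed, the change is the average of $(f-g)(x_i,x_j)\,a(x_i)b(x_j)$ for some $a,b:V\to[0,1]$. This is linear in each of $a$ and $b$, so its absolute value is largest for indicator functions. It is therefore at most $\|f-g\|_\square$.
\end{proof}

To find a partition quickly we quote a result of Dellamonica, Kalyanasundaram, Martin, R\"odl and Shapira. It is used only in Section \ref{sec:alg}.

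\begin{theo}[\cite{DKMRS}; see also \cite{FLZ}]\label{fkalg}
For every fixed $\delta>0$ there are an integer $q$ and a deterministic $O(n^2)$ time algorithm that, given an $n$-vertex graph, finds a partition $\cQ$ with at most $q$ parts such that $\|A-A_\cQ\|_\square\le\delta$.
\end{theo}

Finally, call a partition \emph{$\epsilon$-fine} if its parts have at most $\lceil\epsilon n\rceil$ vertices. There is such a partition with at most $\lceil1/\epsilon\rceil$ parts, and all its refinements are $\epsilon$-fine. In an $\epsilon$-fine partition at most $\epsilon n^2/2$ edges lie inside parts.

\section{Overview of the Proof of Theorem \ref{alg}}\label{sec:over1}

One way to make a graph triangle-free is to map its vertices to a small triangle-free graph, and delete the edges that are not sent to edges. We show that a strategy of this kind is nearly optimal for every monotone property.

\begin{definition}[Cost]
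A map $\varphi:V(G)\to V(R)$ \emph{violates} an edge $uv$ of $G$ if $\varphi(u)\varphi(v)\notin E(R)$. This includes the case $\varphi(u)=\varphi(v)$. The number of violated edges is denoted by $\cost(G,\varphi)$.
\end{definition}

\begin{definition}[Safe graph]
A graph $R$ is \emph{safe} for $\cP$ if every graph $H$ with $H\to R$ belongs to $\cP$.
\end{definition}

Deleting the violated edges turns $\varphi$ into a homomorphism. Thus
\begin{equation}\label{easy}
\EP(G)\le\cost(G,\varphi)\qquad\text{for every map $\varphi$ into a safe graph.}
\end{equation}
For the converse we need a supply of safe graphs. By Lemma \ref{blow}, a small graph that has positive density in a large member of $\cP$ must be safe. So we may forget $\cP$ and look for a target of positive density.

\begin{lemma}[The Key Lemma]\label{key}
For every $\epsilon>0$ there are $K=K(\epsilon)$ and $c=c(\epsilon)>0$ as follows. For every $n$-vertex graph $G$ there are a graph $R$ with at most $K$ vertices and a map $\varphi:V(G)\to V(R)$ such that
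\[
t(R,G)\ge c\qquad\text{and}\qquad\cost(G,\varphi)\le\epsilon n^2 .
\]
\end{lemma}

Applied to an optimal subgraph of $G$, this gives the converse of (\ref{easy}).

\begin{lemma}\label{reduce}
For every $\epsilon>0$ and monotone property $\cP$ there is $n_0$ as follows. Every graph $G$ on $n\ge n_0$ vertices has a map $\varphi$ into a safe graph with at most $K(\epsilon)$ vertices such that
\[
\cost(G,\varphi)\le\EP(G)+\epsilon n^2 .
\]
\end{lemma}

What remains is to find a nearly cheapest map into one of boundedly many small graphs. This is a problem of the same type as dense MAX-CUT, and one weak regular partition solves it.

\section{Proofs of Lemmas \ref{key} and \ref{reduce}}

\begin{proof}[Proof of Lemma \ref{key}]
We may assume $\epsilon<1$, and it suffices to obtain cost at most $4\epsilon n^2$. Put
\[
\beta(k)=\Big(\frac{\epsilon}{2k}\Big)^{k^2}.
\]

\emph{Two partitions.} Let $\cQ_0$ be an $\epsilon$-fine partition with at most $\lceil1/\epsilon\rceil$ parts. Given $\cQ_j$ with $k_j$ parts, let $\cQ_{j+1}$ be the refinement supplied by Lemma \ref{fk} with $\delta=\beta(k_j)/k_j^2$. The energy stays in $[0,1]$, so for some $j\le1/\epsilon^2$ it grows by at most $\epsilon^2$ from $\cQ_j$ to $\cQ_{j+1}$. Write $\cQ_j=\{V_1,\dots,V_k\}$, $D=A_{\cQ_j}$ and $B=A_{\cQ_{j+1}}$. Then $k$ is at most some $K$ that depends only on $\epsilon$, and by (\ref{pyth}),
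\begin{equation}\label{two}
\|D-B\|_2\le\epsilon,\qquad\|A-B\|_\square\le\beta(k)/k^2 .
\end{equation}

\emph{A random target.} Let $I$ be the set of indices $i$ with $|V_i|\ge\epsilon n/k$; it is not empty. For $i\in I$ choose $x_i\in V_i$ uniformly and independently. Let $R_x$ be the graph on $I$ in which distinct $i,i'$ are adjacent when $B(x_i,x_{i'})\ge\epsilon$.

The \emph{loss} of a graph on $I$ is the sum of $e(V_i,V_{i'})$ over its non-adjacent pairs $i<i'$. On $V_i\times V_{i'}$ the function $D$ equals $e(V_i,V_{i'})/(|V_i||V_{i'}|)$. Hence the expected loss of $R_x$ is
\[
\sum_{\substack{i,i'\in I\\ i<i'}}e(V_i,V_{i'})\Pr[B(x_i,x_{i'})<\epsilon]
\le\frac{n^2}2\,\langle D,\one_{\{B<\epsilon\}}\rangle
\le\frac{n^2}2\big(\epsilon+\|D-B\|_2\big)\le\epsilon n^2 .
\]
Here we used that $D\le\epsilon+|D-B|$ wherever $B<\epsilon$. By Markov's inequality, $R_x$ has loss at most $2\epsilon n^2$ with probability at least $1/2$. There are at most $2^{\binom k2}$ graphs on $I$. So we can fix a graph $R$ on $I$, of loss at most $2\epsilon n^2$, such that $\Pr[R_x=R]\ge2^{-k^2}$.

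\emph{Density.} The tuples $x\in\prod_{i\in I}V_i$ with $R_x=R$ make up at least a $2^{-k^2}(\epsilon/k)^k$ fraction of $V^I$. For each of them, $\prod_{ii'\in E(R)}B(x_i,x_{i'})\ge\epsilon^{\binom k2}$. Therefore
\[
t(R,B)\ge2^{-k^2}(\epsilon/k)^k\epsilon^{\binom k2}\ge\beta(k).
\]
As $e(R)\le k^2/2$, Lemma \ref{count} and (\ref{two}) give $t(R,G)\ge\beta(k)/2$. So we may take $c=\beta(K)/2$.

\emph{Cost.} Let $\varphi$ send $V_i$ to $i$ for $i\in I$, and define it arbitrarily on the remaining vertices, of which there are at most $\epsilon n$. A violated edge meets one of these vertices, or lies inside a part, or is counted in the loss of $R$. Thus $\cost(G,\varphi)\le\epsilon n^2+\epsilon n^2/2+2\epsilon n^2\le4\epsilon n^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{reduce}]
Take $K$ and $c$ from Lemma \ref{key}. For each unsafe graph $R$ with at most $K$ vertices, fix $H_R\notin\cP$ with $H_R\to R$. All graphs in $\cP$ are $H_R$-free, and there are only finitely many such $R$. By Lemma \ref{blow}, there is $n_0$ such that $t(R,G')<c$ for all these $R$ and all $G'\in\cP$ with at least $n_0$ vertices.

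Let $G$ have $n\ge n_0$ vertices, and let $G'\in\cP$ be obtained from it by deleting $\EP(G)$ edges. Apply Lemma \ref{key} to $G'$. The resulting graph $R$ has $t(R,G')\ge c$, so it is safe. The resulting map satisfies $\cost(G,\varphi)\le\EP(G)+\cost(G',\varphi)\le\EP(G)+\epsilon n^2$.
\end{proof}

\section{Proof of Theorem \ref{alg}}\label{sec:alg}

It suffices to achieve error $2\epsilon n^2$. Take $K=K(\epsilon)$ and $n_0$ from Lemma \ref{reduce}. The description of the algorithm includes two finite tables: the safe graphs with at most $K$ vertices, and the values of $\EP$ on graphs with fewer than $n_0$ vertices. (Finite tables are also needed in \cite{ASS}, since $\cP$ may be undecidable.) For $n\ge n_0$ the algorithm is as follows.

\begin{enumerate}
\item Use Theorem \ref{fkalg} to find a partition $\cQ$ with $\|A-A_\cQ\|_\square\le\epsilon/K$.
\item Cut each part of $\cQ$ into at most $\lceil1/\epsilon\rceil$ \emph{pieces}, so that the pieces form an $\epsilon$-fine partition. Count the edges inside each piece and between each two pieces.
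\item Return the minimum $Z$ of $\cost(G,\psi)$ over all safe graphs $R$ with at most $K$ vertices and all maps $\psi:V\to V(R)$ that are constant on each piece.
\end{enumerate}

The first two steps take time $O(n^2)$. The third examines a bounded number of maps, whose costs are read off from the edge counts. By (\ref{easy}), $Z\ge\EP(G)$.

For the upper bound, let $\varphi:V\to V(R)$ be the map from Lemma \ref{reduce}. Put $N(u,v)=1$ if $\varphi(u)\varphi(v)\notin E(R)$, and $N(u,v)=0$ otherwise. Then $\cost(G,\varphi)=\frac{n^2}2\langle A,N\rangle$. Splitting according to the value of $\varphi(u)$ writes $N$ as a sum of at most $K$ functions of the form $\one_{S\times T}$. Hence
\begin{equation}\label{round}
\langle A,N_\cQ\rangle=\langle A_\cQ,N\rangle\le\langle A,N\rangle+\epsilon .
\end{equation}
Independently for each piece $U$, choose a uniformly random vertex $y_U$ from the part of $\cQ$ that contains $U$, and let $\psi$ equal $\varphi(y_U)$ on all of $U$. An edge $uv$ between different pieces is violated by $\psi$ with probability exactly $N_\cQ(u,v)$. At most $\epsilon n^2/2$ edges lie inside pieces. So by (\ref{round}),
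\[
Z\le\Ex\,\cost(G,\psi)\le\frac{\epsilon n^2}2+\frac{n^2}2\langle A,N_\cQ\rangle\le\cost(G,\varphi)+\epsilon n^2\le\EP(G)+2\epsilon n^2 .
\]

Given adjacency lists, first count the edges, and return $e(G)$ if $e(G)\le\epsilon n^2$. Otherwise $n^2=O(e(G))$, and the algorithm above runs in linear time. \qed

\section{Overview of the Proof of Theorem \ref{hard}}\label{sec:over2}

Suppose that $\cP$ contains all bipartite graphs. Let $H\notin\cP$ have the least possible chromatic number, say $r+1$, so that $r\ge2$. We use only two facts about $\cP$: it contains every $r$-colorable graph, and its members are $H$-free. By Lemma \ref{blow}, the second fact means that its members have few copies of $K_{r+1}$. We therefore look for hard instances in which destroying all copies of $K_{r+1}$ is as expensive as making the graph $r$-colorable.

For a graph $F$, let $\ell(F)$ be the least number of monochromatic edges in a coloring of $V(F)$ with $r$ colors. Computing $\ell(F)$ is $NP$-hard for each fixed $r\ge2$. For $r=2$ it is MAX-CUT in simple graphs, and for $r\ge3$ it decides $r$-colorability \cite{GJS}.

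\begin{definition}[The graph $J$]
Let $F$ have $m\ge2$ vertices, and put $L=m^2$. Form $J$ by adding to $F$ vertices $a_1,\dots,a_r$ that are adjacent to each other and to all vertices of $F$. Give the vertices of $F$ weight $1$ and each $a_i$ weight $L$. The weight of an edge $uv$ is $w(uv)=w(u)w(v)$.
\end{definition}

The edges between the $a_i$ are too heavy to delete. Each vertex of $F$ must then give up its edge to some $a_i$, and this choice is a coloring of $F$.

\begin{lemma}\label{gadget}
Put $\tau=Lm+\ell(F)$.
\begin{enumerate}
\item[(i)] One can make $J$ $r$-colorable by deleting edges of total weight $\tau$.
\item[(ii)] Every set $X$ of edges that meets all copies of $K_{r+1}$ in $J$ has weight at least $\tau$.
\end{enumerate}
\end{lemma}

A blow-up of $J$ will remove the weights, and make the difference between consecutive values of $\tau$ larger than $n^{2-\delta}$.

\section{Proofs of Lemma \ref{gadget} and Theorem \ref{hard}}\label{sec:hard}

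\begin{proof}[Proof of Lemma \ref{gadget}]
For (i), take an optimal coloring of $F$, give $a_i$ color $i$, and delete the monochromatic edges. These are $m$ edges of weight $L$ and $\ell(F)$ edges of weight $1$.

For (ii), note that $\tau<L(m+1)\le L^2$, and suppose that $w(X)<\tau$. Then $X$ contains no edge $a_ia_j$. Each $v\in V(F)$ forms a $K_{r+1}$ with $a_1,\dots,a_r$, so $X$ contains an edge $va_{\sigma(v)}$. As $w(X)<L(m+1)$, it contains no other edge of weight $L$.

Suppose $uv\in E(F)$ and $\sigma(u)=\sigma(v)=i$. Then $u$, $v$ and the $a_j$ with $j\ne i$ form a $K_{r+1}$, and the only one of its edges that can lie in $X$ is $uv$. Thus $X$ contains all edges of $F$ that are monochromatic under $\sigma$. This gives $w(X)\ge Lm+\ell(F)=\tau$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
For the first item, let $H\notin\cP$ be bipartite with $h$ vertices. By Lemma \ref{blow} with $R=K_2$, an $n$-vertex graph in $\cP$ has at most $n^{2-1/h^2}$ edges. So $e(G)$ approximates $\EP(G)$ within $n^{2-\delta}$, where $\delta=1/h^2$.

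For the second item, fix $\delta>0$ and take $r$ and $H$ as in Section \ref{sec:over2}. Put $\gamma=|V(H)|^{-(r+1)}$, and fix an integer $C$ with $C\gamma\ge r+4$ and $C\delta\ge3$. Given $F$, construct $J$. Let $s=m+rL\ge10$ be the total weight of its vertices, and put $b=s^C$.

Let $G$ be the blow-up of $J$ in which each vertex $v$ becomes an independent set $I_v$ of size $w(v)b$, and each edge becomes a complete bipartite graph. It has $n=sb$ vertices and can be built in time polynomial in $m$. We claim that
\begin{equation}\label{main}
\tau-\frac2s\le\frac{\EP(G)}{b^2}\le\tau .
\end{equation}

An edge $e$ of $J$ corresponds to $w(e)b^2$ edges of $G$. By Lemma \ref{gadget}(i), deleting $\tau b^2$ edges makes $G$ $r$-colorable, and hence puts it in $\cP$. This is the upper bound.

For the lower bound, let $G'\in\cP$ be obtained from $G$ by deleting $\EP(G)$ edges. Choose $x_v\in I_v$ uniformly and independently for all $v\in V(J)$, and put
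\[
X=\{uv\in E(J):\ x_ux_v\notin E(G')\}.
\]
A deleted edge between $I_u$ and $I_v$ is chosen with probability $1/(w(uv)b^2)$, and then contributes $w(uv)$ to $w(X)$. Hence
\[
\Ex\,w(X)=\EP(G)/b^2 .
\]
Since $G'$ is $H$-free and $H\to K_{r+1}$, Lemma \ref{blow} shows that $G'$ has at most $2n^{r+1-\gamma}$ copies of $K_{r+1}$. Each copy lies among the chosen vertices with probability at most $b^{-(r+1)}$. So the probability $p$ that the chosen vertices span a $K_{r+1}$ in $G'$ satisfies
\[
p\le2s^{r+1}n^{-\gamma}\le2s^{r+1-C\gamma}\le2s^{-3}.
\]
If they span none, then $X$ meets every $K_{r+1}$ in $J$, and $w(X)\ge\tau$ by Lemma \ref{gadget}(ii). As $\tau\le L^2\le s^2$, we get $\Ex\,w(X)\ge(1-p)\tau\ge\tau-2/s$. This proves (\ref{main}).

Now suppose that $|Z-\EP(G)|\le n^{2-\delta}$. Since $n^{2-\delta}/b^2=s^2n^{-\delta}\le1/s$, it follows from (\ref{main}) that $|Z/b^2-\tau|\le3/s<1/2$. Rounding $Z/b^2$ to the nearest integer gives $\tau$, and so gives $\ell(F)=\tau-Lm$. Finding such a $Z$ is therefore $NP$-hard.
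\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:end}

\begin{itemize}
\item The reduction depends on $\cP$ only through $r$ and $|V(H)|$. For fixed $H$ and $\delta$, the same instances are thus hard for all monotone properties that contain the $r$-colorable graphs and exclude $H$.

\item Lemma \ref{key} contains the graph removal lemma. If $H$ has $h$ vertices and $t(H,G)<c^{h^K}$, then the proof of Lemma \ref{blow} shows that $H\not\to R$. Deleting the violated edges therefore makes $G$ $H$-free.

\item Our bound on $K(\epsilon)$ is a tower of height $O(\epsilon^{-2})$. If $G$ is triangle-free then so is $R$, so by \cite{FZ} the best $K(\epsilon)$ grows faster than the exponential of any polynomial in $1/\epsilon$. What is its true order of growth?

\item Suppose that $\cP$ is decidable. Suppose also that one can compute, given $k$, a number $\Psi(k)$ such that every unsafe graph with at most $k$ vertices receives a homomorphism from a graph outside $\cP$ with at most $\Psi(k)$ vertices. Then $n_0$ and the tables of Section \ref{sec:alg} can be computed from $\epsilon$. So, as in \cite{ASS}, $\epsilon$ may be made part of the input for such properties.
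\end{itemize}

\end{document}
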